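\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Ea}{E_{\al}}
\newcommand{\z}{\zeta}
\newcommand{\zb}{\bar\zeta}
\newcommand{\dm}{\,d\mu}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Rigidity of $\al$-harmonic maps]{Rigidity of low-energy $\al$-harmonic maps: \\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamm, Malchiodi and Micallef proved that, for $\al$ close to $1$, an
$\al$-harmonic map from $S^2$ to $S^2$ of low energy is constant or an isometry.
We give a short proof, with explicit constants, which combines the Bochner formula
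with a balancing identity for the energy density. It requires no bubbling analysis,
no classification of harmonic maps and no linearisation of the equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^2\subset\R^3$ be the round unit sphere. For a map $u\colon S^2\to S^2$ we write
\[
e=e(u)=\tfrac12|\nabla u|^2,\qquad J=u\cdot(u_1\times u_2)
\]
for its energy density and its Jacobian, where $u_1,u_2$ are the derivatives of $u$
along an oriented orthonormal frame. Then $|J|\leqslant e$, the integral of $e$ is the
Dirichlet energy $E(u)$, and the integral of $J$ is $4\pi\deg(u)$.

For $\al>1$, the Sacks-Uhlenbeck energy of $u\in W^{1,2\al}(S^2,S^2)$, normalised as
in \cite{lmm}, is
\[
\Ea(u)=\frac12\int_{S^2}(2+|\nabla u|^2)^\al\,dA_{S^2}.
\]
Its critical points, the $\al$-harmonic maps, are smooth by \cite{su} and satisfy
\begin{equation}\label{EL}
\Div\big((1+e)^{\al-1}\nabla u\big)+(1+e)^{\al-1}|\nabla u|^2u=0.
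\end{equation}
Every isometry of $S^2$ is a solution, with $\al$-energy $2^{2\al+1}\pi$. When $\al=1$
all M\"obius maps are solutions of this same energy. The main theorem of Lamm,
Malchiodi and Micallef in \cite{lmm} says that only the isometries persist for $\al>1$.
We shall prove it in the following form.

\begin{theorem}\label{t:main}
Let $\ep=10^{-6}$ and $\overline\al=1+10^{-7}$. If $1<\al\leqslant\overline\al$ and
$u\colon S^2\to S^2$ is a critical point of $\Ea$ with
$\Ea(u)\leqslant2^{2\al+1}\pi+\ep$, then either $u$ is constant or $u(x)=Rx$ for some
$R\in O(3)$. In particular, if $\deg(u)=1$ then $u$ is a rotation.
\end{theorem}

\begin{remark}
The 2015 preprint of \cite{lmm} has $SO(3)$ in the statement. Reflections preserve
$\Ea$, so one must allow $O(3)$, as the published version does. The constants are not
explicit in \cite{lmm}, and we have not tried to optimise ours. A larger energy
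threshold for maps of degree $\pm1$ is deduced from the theorem in \cite{lmm2}.
\end{remark}

The proof in \cite{lmm} places a map of degree one near the M\"obius group by
concentration-compactness \cite{dk}. It continues with $W^{2,p}$-estimates, an optimal
choice of M\"obius map and the inversion of the Jacobi operator. Maps of degree zero are
treated by bubbling analysis. More recently, Gao and Zhu \cite{gz} showed that
$\al$-harmonic \emph{diffeomorphisms} of $S^2$ are isometries for every $\al>1$. For
$\al$ near $1$ they apply bubble tree compactness, use a balancing identity to exclude
a bubble and to identify the limit, and conclude by linearising at the limit. Gianocca
\cite{gia} had used balancing in a similar way for the Ginzburg-Landau energy.

The balancing identity is our starting point too, but we work with a single map and
estimate only the scalar functions $e$ and $J$. The idea is as follows. With integrals
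normalised by area, the Bochner formula says that the variance of $J$ is at least
$(6-4\al)\|\nabla\sqrt e\|^2_{L^2}$. If $J$ and $e$ are close to $1$, the Poincar\'e
inequality bounds the same variance by about $2\|\nabla\sqrt e\|^2_{L^2}$, which just
fails to be enough. Balancing restricts the first spherical harmonics of $e$ and so
lowers the constant $2$. Thanks to a Sobolev inequality, closeness in $L^1$ suffices
for this argument, and this is why no compactness theory is needed.

In Section \ref{s:mob} we derive the balancing identity, and in Section \ref{s:clos} we
use it to show that, in degree one, $e$ is close to $1$ in $L^1$. Section \ref{s:boch}
contains the Bochner and Sobolev inequalities. They are combined in Section \ref{s:pf},
first in degree zero and then in degree one.

The individual tools are known. The balancing identity expresses stationarity under
dilations, which is already exploited in \cite[Section 5]{lmm}. Lemma \ref{l:mob} follows
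the method of Hirsch and Zemas \cite{hz}, who centre the map in the manner of Hersch
\cite{her} and expand it in spherical harmonics. Gap theorems at small energy based on
Bochner and Sobolev inequalities are standard (see \cite{su}, \cite{hlm}), and Topping
\cite{top} used the splitting of $e$ into holomorphic and antiholomorphic parts for maps
with small tension. That vanishing moments improve Sobolev constants is an idea of Aubin
\cite{aub}. Our contribution is the argument of Section \ref{s:pf}, which makes the
Bochner method work at the energy level of the rotations.

\section{Dilations and the Balancing Identity}\label{s:mob}

\subsection{Notation}
We set $\beta:=\al-1$ and always assume $0<\beta\leqslant\frac12$. Let $\mu$ be the
probability measure $dA_{S^2}/4\pi$ and let $\|\cdot\|$ be the norm of $L^2(\mu)$. The
mean and the standard deviation of a function $g$ are
\[
\bar g:=\int g\dm,\qquad \sigma(g):=\|g-\bar g\|.
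\]
Thus $\bar e=E(u)/4\pi$ and $\bar J=\deg(u)$. Let $P$ be the orthogonal projection onto
the linear functions and let $Qg:=g-\bar g-Pg$. The spectrum of $-\Delta$ begins with
$0,2,6$, and the functions $\sqrt3\,x_i$ form an orthonormal basis for the eigenvalue
$2$. Hence
\begin{equation}\label{spec}
\|Pg\|=\sqrt3\,\Big|\int g\,x\dm\Big|,\qquad
2\|Pg\|^2+6\|Qg\|^2\leqslant\|\nabla g\|^2 .
\end{equation}

\subsection{Dilations}
Given $\xi\in S^2$ and $0\leqslant s<1$, let $\varphi_{s\xi}\colon S^2\to S^2$ be the
map which preserves each meridian from $-\xi$ to $\xi$ and changes the height
$z:=x\cdot\xi$ into
\[
y:=\frac{z-s}{1-sz}.
\]
In stereographic coordinates from $\xi$ it is the dilation by $\sqrt{(1-s)/(1+s)}$.
It is therefore conformal, and its energy density equals its Jacobian
\begin{equation}\label{rho}
\rho:=\frac{dy}{dz}=\frac{1-s^2}{(1-sz)^2}.
\end{equation}

\subsection{The balancing identity}
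For $t\geqslant0$ define
\[
F(t):=t-\log(1+t),\qquad G(t):=\int_0^t\frac{r}{1+r}\big((1+r)^\beta-1\big)\,dr .
\]
We have $0\leqslant G'(t)\leqslant(1+t)^\beta-1$ and
$(1+t)^\beta\leqslant(1+\sqrt t)^{2\beta}\leqslant1+2\beta\sqrt t$. Therefore
\begin{equation}\label{FG}
0\leqslant F'\leqslant1,\qquad 0\leqslant G(t)\leqslant(1+t)^\al-(1+t),\qquad
0\leqslant G'(t)\leqslant2\beta\sqrt t .
\end{equation}

\begin{proposition}\label{p:bal}
Every $\al$-harmonic map $u\colon S^2\to S^2$ satisfies
\begin{equation}\label{bal}
\int\big(F(e)+G(e)\big)\,x\dm=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $z=x\cdot\xi$ and $X=\nabla z$, so that $\nabla X=-z\,Id$ and $\Div X=-2z$.
Multiplying \eqref{EL} by $du(X)$, which is orthogonal to $u$, and integrating by parts
twice, we get
\[
0=\int(1+e)^\beta\big(X(e)-2ez\big)\dm
 =2\int\Big(\frac{(1+e)^\al}{\al}-e(1+e)^\beta\Big)z\dm .
\]
The derivative of $(1+t)^\al/\al-t(1+t)^\beta$ is
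$-\beta t(1+t)^{\beta-1}=-\beta(F+G)'(t)$. Since $\beta\neq0$, $\int z\dm=0$ and $\xi$
is arbitrary, \eqref{bal} follows.
\end{proof}

\section{Closeness of the Energy Density to $1$}\label{s:clos}

From now on $\delta:=10^{-6}$. This section is devoted to the following estimate.

\begin{proposition}\label{p:clos}
If $u$ is $\al$-harmonic, $\deg(u)=1$ and $\int(1+e)^\al\dm\leqslant2+\delta$, then
\[
\int|e-1|\dm\leqslant30\sqrt\delta=0.03 .
\]
\end{proposition}

We first compare $e$ with the energy density of a dilation. This step does not use the
equation.

\begin{lemma}\label{l:mob}
If $u$ is smooth, $\deg(u)=1$ and $\bar e\leqslant1+\delta$, then there are $s$ and
$\xi$ for which the function $\rho$ in \eqref{rho} satisfies
$\int|e-\rho|\dm\leqslant4\sqrt\delta$.
\end{lemma}

\begin{proof}
As $s\xi$ tends to a point $\xi_0\in S^2$, the maps $\varphi_{s\xi}^{-1}$ converge to
$\xi_0$ everywhere except possibly at $-\xi_0$. So
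$s\xi\mapsto\int u\circ\varphi_{s\xi}^{-1}\dm$ is a continuous extension of $u$ to the
closed unit ball, with values in $\R^3$. It has a zero because $\deg(u)\neq0$. We may
thus choose $\varphi=\varphi_{s\xi}$ so that $v:=u\circ\varphi^{-1}$ has mean zero.
Since $e=\rho\,(e(v)\circ\varphi)$, a change of variables gives
\[
\|\nabla v\|^2=2\bar e,\qquad \int|e-\rho|\dm=\int|e(v)-1|\dm .
\]

Write $v=\ell+r$ with $\ell=Pv$ and $r=Qv$. Then
\[
\|\nabla r\|^2-2\|r\|^2=\|\nabla v\|^2-2\|v\|^2=2\bar e-2\leqslant2\delta,
\]
and \eqref{spec} yields $\|r\|^2\leqslant\delta/2$ and $\|\nabla r\|^2\leqslant3\delta$.
At every point, $|\ell|^2+|\nabla\ell|^2$ is the squared Hilbert-Schmidt norm of the
linear map $\ell$. It is therefore equal to its mean, $3\|\ell\|^2=3-3\|r\|^2$. Put
$h:=(|r|^2+|\nabla r|^2)^{1/2}$. Expanding $1+2e(v)=|v|^2+|\nabla v|^2$, we find
\[
2|e(v)-1|\leqslant3\|r\|^2+2\sqrt3\,h+h^2 .
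\]
As $\|h\|^2\leqslant\frac72\delta$, the mean of the right hand side is at most
$5\delta+\sqrt{42\delta}\leqslant8\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:clos}]
The hypotheses give $1\leqslant\bar e\leqslant1+\delta$, and then \eqref{FG} gives
$\int G(e)\dm\leqslant\delta$. Take $\rho$ from Lemma \ref{l:mob}. By the one-variable
computation in Lemma \ref{l:rho}, followed by \eqref{bal} and \eqref{FG},
\[
\frac s3\leqslant\int F(\rho)\,z\dm=\int\big(F(\rho)-F(e)-G(e)\big)z\dm
\leqslant4\sqrt\delta+\delta .
\]
Using Lemma \ref{l:rho} once more, we conclude that
\[
\int|e-1|\dm\leqslant4\sqrt\delta+2s\leqslant28\sqrt\delta+6\delta
\leqslant30\sqrt\delta .\qedhere
\]
\end{proof}

\section{The Bochner and Sobolev Inequalities}\label{s:boch}

For a smooth map $u\colon S^2\to S^2$ we set
\[
a:=\sqrt{\frac{e+J}2},\qquad b:=\sqrt{\frac{e-J}2},\qquad f:=\sqrt e,\qquad
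N:=\big(|\nabla a|^2+|\nabla b|^2\big)^{1/2}.
\]
The functions $a$ and $b$ are the norms of the complex linear and antilinear parts of
$du$, so they are Lipschitz. We have $J=a^2-b^2$ and $f^2=a^2+b^2$. In particular,
$|\nabla f|\leqslant N$ almost everywhere.

\begin{proposition}\label{p:boch}
Every $\al$-harmonic map $u\colon S^2\to S^2$ satisfies
\begin{equation}\label{boch}
(2-4\beta)\|N\|^2\leqslant\int(J^2-e)\dm .
\end{equation}
\end{proposition}

\begin{proof}
Let $\nabla du$ be the covariant Hessian of $u$, with components
$u_{jk}=u_{kj}\in T_uS^2$, and let $\tau=u_{11}+u_{22}$ be the tension field. For maps
between unit two-spheres, the Bochner formula of Eells and Sampson \cite{es} reads
$\Delta e=|\nabla du|^2+\langle\nabla\tau,du\rangle+2e-2J^2$. Integrating it gives
\begin{equation}\label{es}
\int\big(|\nabla du|^2-|\tau|^2\big)\dm=2\int(J^2-e)\dm .
\end{equation}

We bound the integrand on the left from below. Regard $T_uS^2$ as a complex line and put
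\begin{gather*}
u_\z=\tfrac12(u_1-iu_2),\qquad u_{\zb}=\tfrac12(u_1+iu_2),\qquad
u_{\z\zb}=\tfrac14\tau,\\
u_{\z\z}=\tfrac14(u_{11}-u_{22}-2iu_{12}),\qquad
u_{\zb\zb}=\tfrac14(u_{11}-u_{22}+2iu_{12}).
\end{gather*}
Then $a=|u_\z|$ and $b=|u_{\zb}|$. With $S:=(|u_{\z\z}|^2+|u_{\zb\zb}|^2)^{1/2}$ and
$T:=\sqrt2\,|u_{\z\zb}|$ we have
\[
|\nabla du|^2=4(S^2+T^2),\qquad |\tau|^2=8T^2 .
\]
In a frame which is parallel at the point under consideration, the covariant derivative
of $u_\z$ in the direction $(\cos\theta,\sin\theta)$ is
$\exp(i\theta)u_{\z\z}+\exp(-i\theta)u_{\z\zb}$. Hence, almost everywhere,
$|\nabla a|\leqslant|u_{\z\z}|+|u_{\z\zb}|$ and similarly
$|\nabla b|\leqslant|u_{\zb\zb}|+|u_{\z\zb}|$. Thus $N\leqslant S+T$.

The tangential part of \eqref{EL} is $\tau=-\beta\,du(\nabla e)/(1+e)$. Since
$|du|=\sqrt2f$ and $|\nabla e|\leqslant2fN$, we get $|\tau|\leqslant\sqrt8\,\beta N$,
that is, $T\leqslant\beta N$. It follows that $S\geqslant(1-\beta)N$ and
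\[
|\nabla du|^2-|\tau|^2=4(S^2-T^2)\geqslant4(1-2\beta)N^2 .
\]
Inserting this in \eqref{es} proves \eqref{boch}.
\end{proof}

To bound the right hand side of \eqref{boch} we use the classical Sobolev inequality of
Ilias \cite{il} (see also \cite{bvv}). It states that if $M$ is a closed connected
manifold of dimension $n\geqslant3$ with $\mathrm{Ric}\geqslant(n-1)k>0$, then
\begin{equation}\label{ilias}
\|H\|_{L^{2n/(n-2)}}^2\leqslant\|H\|_{L^2}^2+\frac{4}{n(n-2)k}\|\nabla H\|_{L^2}^2
\qquad\text{for all }H\in W^{1,2}(M),
\end{equation}
where the volume measure is normalised to have mass one.

\begin{lemma}\label{l:sob}
Every Lipschitz function $g\colon S^2\to\R$ satisfies
\begin{equation}\label{sob}
\sigma(g^2)^2=\int g^4\dm-\|g\|^4\leqslant3\,\|g\|^2\,\|\nabla g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{ilias} to $H(x,x')=g(x)g(x')$ on $S^2\times S^2$, where $n=4$ and
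$k=\frac13$. The left hand side is $\int g^4\dm$ and the right hand side is
$\|g\|^4+\frac32\cdot2\|g\|^2\|\nabla g\|^2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:pf}

In degree zero, the two inequalities of Section \ref{s:boch} are all that is needed.

\begin{proposition}\label{p:deg0}
If $1<\al\leqslant\frac{33}{32}$, then every $\al$-harmonic map $u\colon S^2\to S^2$ of
degree zero with $E(u)\leqslant5\pi$ is constant.
\end{proposition}

\begin{proof}
Here $\|a\|^2=\|b\|^2=\bar e/2$. Since $J^2\leqslant a^4+b^4$, \eqref{boch} and
\eqref{sob} give
\[
(2-4\beta)\|N\|^2\leqslant\tfrac32\,\bar e\,\|N\|^2+\tfrac12\bar e^2-\bar e .
\]
By assumption $\bar e\leqslant\frac54$, so
$\frac32\bar e\leqslant\frac{15}8\leqslant2-4\beta$. Therefore
$\bar e\leqslant\frac12\bar e^2\leqslant\frac58\bar e$, and $\bar e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\Ea(u)=2^{\al+1}\pi\int(1+e)^\al\dm$, the hypotheses imply
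\[
1+|\deg(u)|\leqslant1+\bar e\leqslant\int(1+e)^\al\dm
\leqslant2^\al+\frac{\ep}{4\pi}\leqslant2+\delta .
\]
So $|\deg(u)|\leqslant1$. If the degree is zero, $u$ is constant by Proposition
\ref{p:deg0}. Otherwise, after composing with a reflection if necessary, we may assume
that $\deg(u)=1$. We shall estimate $\sigma(J)$ by writing $J=e-2b^2$ and treating $Pe$,
$Qe$ and $b^2$ in turn.

The balancing identity \eqref{bal} says that $Pe=P\log(1+e)-PG(e)$. Now
\[
|\nabla\log(1+e)|=\frac{2f}{1+f^2}\,|\nabla f|\leqslant N,
\]
so $\|P\log(1+e)\|\leqslant\|N\|/\sqrt2$ by \eqref{spec}. By \eqref{FG} we have
$|G(e)-G(\bar e)|\leqslant2\beta\sqrt{e+\bar e}\,|e-\bar e|$, and \eqref{sob} with $g=f$
gives $\sigma(e)\leqslant\sqrt{3\bar e}\,\|N\|$. Hence, by \eqref{spec} and the
Cauchy-Schwarz inequality,
\[
\|PG(e)\|\leqslant\sqrt3\int|G(e)-G(\bar e)|\dm
\leqslant2\beta\sqrt{6\bar e}\;\sigma(e)\leqslant9\beta\|N\| .
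\]
Adding the two contributions, we obtain
\begin{equation}\label{Pe}
\|Pe\|\leqslant0.71\,\|N\| .
\end{equation}

Next, $e=2f-1+(f-1)^2$, and $\|f-1\|^2\leqslant\int|e-1|\dm\leqslant0.03$ by
Proposition \ref{p:clos}. So \eqref{spec} and \eqref{sob} with $g=f-1$ yield
\begin{equation}\label{Qe}
\|Qe\|\leqslant2\|Qf\|+\sigma\big((f-1)^2\big)
\leqslant\Big(\frac2{\sqrt6}+0.3\Big)\|N\|\leqslant1.12\,\|N\| .
\end{equation}

Finally, $2\|b\|^2=\bar e-1\leqslant\delta$, so \eqref{sob} with $g=b$ gives
\begin{equation}\label{b2}
\sigma(2b^2)\leqslant\sqrt{6\delta}\,\|N\|\leqslant0.01\,\|N\| .
\end{equation}

Since $\sigma(e)^2=\|Pe\|^2+\|Qe\|^2$ and $0.71^2+1.12^2<1.33^2$, the estimates
\eqref{Pe}, \eqref{Qe} and \eqref{b2} show that $\sigma(J)\leqslant1.34\,\|N\|$.
As $\bar J=1$, \eqref{boch} becomes
\[
(2-4\beta)\|N\|^2+(\bar e-1)\leqslant\sigma(J)^2\leqslant1.8\,\|N\|^2 .
\]
But $2-4\beta>1.8$ and $\bar e\geqslant1$. Therefore $\|N\|=0$ and $\bar e=1$, which
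means that $a\equiv1$ and $b\equiv0$. Thus $u$ is an orientation preserving local
isometry of $S^2$, and hence a rotation.
\end{proof}

\appendix

\section{Two Estimates for the function $\rho$}

\begin{lemma}\label{l:rho}
For $0\leqslant s<1$, the function $\rho$ in \eqref{rho} satisfies
\[
\int|\rho-1|\dm\leqslant2s\qquad\text{and}\qquad\int F(\rho)\,z\dm\geqslant\frac s3 .
\]
\end{lemma}

\begin{proof}
For functions of $z$ alone we have $d\mu=\frac12dz$ on $[-1,1]$. The function
\[
z-y=\frac{s(1-z^2)}{1-sz}
\]
vanishes at $z=\pm1$, takes values in $[0,2s]$ and has nonincreasing derivative
$1-\rho$. Therefore $\int|\rho-1|\dm=\max(z-y)\leqslant2s$.

For the second estimate, note that
\[
\frac{d\rho}{dz}=\frac{2s\rho}{1-sz},\qquad \rho\,(1-z^2)=1-y^2,\qquad
(1+\rho)(1-sz)=2-s(z-y)\leqslant2 .
\]
Integrating by parts and substituting $dy=\rho\,dz$, we get
\begin{align*}
\int F(\rho)\,z\dm
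&=\frac14\int_{-1}^1(1-z^2)\frac{\rho}{1+\rho}\,\frac{d\rho}{dz}\,dz
 =\frac s2\int_{-1}^1\frac{1-y^2}{(1+\rho)(1-sz)}\,dy\\
&\geqslant\frac s4\int_{-1}^1(1-y^2)\,dy=\frac s3 .\qedhere
\end{align*}
\end{proof}

\end{document}
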